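\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\GG}{\mathbf{G}}

\begin{document}
\title{A short proof of Ces\`aro convergence\\
of spherical averages\\
for Markov semigroups and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Bufetov, Khristoforov and Klimenko
on measure-preserving actions of Markov semigroups: the Ces\`aro means of
spherical averages converge in $L^p$, $1\le p<\infty$, and, for bounded
functions, almost everywhere. The proof is an induction on the degree of the
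polynomial factor in the growth of spheres. Its only input from ergodic theory
is Hopf's theorem for a single Markov operator.
\end{abstract}

\section{Introduction}

\subsection{Formulation of the main results}

Consider a semigroup $\Gamma$ generated by a finite set $O$, and write $S(n)$
for the set of its elements of word length $n$. Given an action $g\mapsto T_g$
of $\Gamma$ by measure-preserving maps of a probability space $(X,\nu)$,
the \emph{spherical averages} of $\varphi\in L^1(X,\nu)$ and their
Ces\`aro means are
\begin{equation*}
s_n(\varphi)=\frac1{\#S(n)}\sum_{g\in S(n)}\varphi\circ T_g,\qquad
c_N(\varphi)=\frac1N\sum_{n=0}^{N-1}s_n(\varphi).
\end{equation*}
An empty sphere has average zero by convention.

One says that $\Gamma$ is \emph{Markov} with respect to $O$ if its spheres are
enumerated by paths in the following sense. There is a finite directed graph
$\GG$, with a distinguished vertex $v_0$ and a label $\xi(e)\in O$ on each
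edge $e$, such that for every $n$ the map
$e_1\dots e_n\mapsto\xi(e_1)\dots\xi(e_n)$ is a bijection from the paths of
length $n$ issuing from $v_0$ onto $S(n)$.

The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Bufetov, Khristoforov, Klimenko \cite{BKK}]\label{Thm:Main}
For every measure-preserving action of a Markov semigroup on a probability
space $(X,\nu)$, the means $c_N(\varphi)$ converge in $L^p(X,\nu)$ whenever
$\varphi\in L^p(X,\nu)$, $1\le p<\infty$, and almost everywhere whenever
$\varphi\in L^\infty(X,\nu)$.
\end{theorem}

Every finite symmetric generating set of a word hyperbolic group has the Markov
property \cite{Gromov,GhysDelaharpe}. This gives the principal application.

\begin{corollary}[\cite{BKK}]\label{Cor:Hyp}
The conclusions of Theorem~\textup{\ref{Thm:Main}} hold for word hyperbolic
groups with arbitrary finite symmetric generating sets.
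\end{corollary}

\subsection{History}

For free groups and semigroups, pointwise Ces\`aro convergence of spherical
averages is due to Grigorchuk (see \cite{Grig}). Fujiwara and Nevo \cite{FuNe}
treated word hyperbolic groups under a mixing assumption on the action.
The idea of expressing spherical averages through the powers of one Markov
operator goes back to Grigorchuk, Thouvenot and Bufetov, and it settles the case
of a strongly connected graph \cite{Buf01}.

Arbitrary graphs were dealt with in \cite{BKK} by induction on the number of
vertices. The inductive step there requires convolving two sequences of
operators, each of which, after normalization, is only known to converge in the
Ces\`aro sense. The estimates for this convolution take up most of that paper.
Bufetov and Klimenko \cite{BufKl} later extended the pointwise statement to
$L^p$, $p>1$; that extension is not considered here.

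Pollicott and Sharp \cite{PS} found a short proof for hyperbolic groups.
It rests on an observation of Calegari and Fujiwara \cite{CalFu}: since spheres
in a non-elementary hyperbolic group grow purely exponentially \cite{Coor}, no
path joins two distinct components of $\GG$ of maximal growth. General Markov
groups lack this property. For instance, in the direct product of two free
groups of rank two, $\#S(n)$ has order $n3^n$.

The proof below covers the general case and differs from that of \cite{BKK} in
two ways. First, vertices are grouped by their degree of growth, rather than by
connectivity. The vertices of top degree then carry a single Markov operator,
and one normalization serves for all of them. Second, we sum over $n$
\emph{before} splitting the graph, and we divide by $\#S(n)$ only at the end.
As a result, the only convolution that occurs pairs the powers of a Markov
operator with a sequence that converges in the ordinary sense, and this takes a
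few lines to handle.

Several ingredients are borrowed. Matrices of operators, their triangular
splitting and the passage to arithmetic progressions are all used in \cite{BKK}.
Sorting the indices of a nonnegative matrix by growth is standard in
Perron--Frobenius theory; see Rothblum \cite{Roth}. Lemma~\ref{Lem:Main} is a
weighted variant of the ergodic theorem for a sequence of functions, due to
Maker \cite{Maker} (see also \cite{Breiman,KlSu}). We prove it by the usual
device of a supremum over the tail, which appears in \cite{BKK} as well.

\section{Paths and operators}

All functions may be assumed real. A sequence \emph{converges boundedly} if it
is bounded in $L^\infty$ and converges almost everywhere. For a finite set $V$,
we equip $V\times X$ with the product of the counting measure and $\nu$, and we
regard vectors in $\mathbb R^V$ as functions on $V\times X$ that do not depend
on $x$. The vector with all coordinates equal to $1$ is denoted by $\ONE$.

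\begin{definition}
An \emph{operator matrix} is a finite matrix $M$ each of whose entries is a
finite linear combination, with nonnegative coefficients, of operators
$\psi\mapsto\psi\circ T$, where $T\colon X\to X$ preserves $\nu$.
Replacing each entry by the sum of its coefficients gives a numerical matrix,
denoted by $M^\circ$.
\end{definition}

Such a matrix acts on functions by
$(Mf)(v,\cdot)=\sum_u M_{vu}f(u,\cdot)$. This action is positive, and it
preserves bounded convergence because all the sums are finite. Products of
operator matrices are operator matrices, and
\begin{equation}\label{eq:circ}
(MM')^\circ=M^\circ M'^\circ,\qquad
\abs{Mf}\le\norm{f}_\infty M^\circ\ONE,\qquad
\int_X Mf\,d\nu=M^\circ\!\int_X f\,d\nu.
\end{equation}

\begin{theorem}\label{Thm:Oper}
Let $M$ be a $V\times V$ operator matrix, and let $d\ge-1$ be an integer.
Suppose that
\begin{equation}\label{eq:growth}
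(M^\circ)^n\ONE=h(n)+O(\theta^n),
\end{equation}
where $0<\theta<1$ and $h$ is a vector polynomial of degree at most $d$
\textup(so $h=0$ if $d=-1$\textup). Then for every $f\in L^\infty(V\times X)$
the sequence $N^{-d-1}\sum_{n=0}^{N-1}M^nf$ converges boundedly.
\end{theorem}

Theorem~\ref{Thm:Oper} is proved in the next two sections. Let us first deduce
the main result from it.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
It is enough to prove almost everywhere convergence for
$\varphi\in L^\infty(X,\nu)$. Indeed, dominated convergence then gives
convergence in $L^p$ for bounded $\varphi$, and this extends to all of $L^p$
by density, since each $c_N$ is a contraction of $L^p$.

1. \emph{Coding.} Delete the vertices of $\GG$ that cannot be reached from
$v_0$, and let $V$ be the set of the remaining ones. Put
\begin{equation*}
M_{vu}\psi=\sum_{e\colon u\to v}\psi\circ T_{\xi(e)},\qquad
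f(v_0,\cdot)=\varphi,\qquad f(v,\cdot)=0\quad\text{for }v\ne v_0.
\end{equation*}
Then $((M^\circ)^n)_{vu}$ is the number of paths of length $n$ from $u$ to $v$,
and\footnote{Here $T_{gg'}=T_g\circ T_{g'}$. For a right action, transpose $M$,
put $f(v,\cdot)=\varphi$ for all $v$, and take the coordinate $v_0$ instead of
summing over $v$. The argument is otherwise the same.}
\begin{equation}\label{eq:sphere}
\sum_{g\in S(n)}\varphi\circ T_g=\sum_{v\in V}(M^nf)(v,\cdot).
\end{equation}
Let $\rho$ be the spectral radius of $M^\circ$. If $\rho=0$, large spheres are
empty and $c_N(\varphi)\to0$. So assume that $\rho>0$.

2. \emph{Growth of spheres.} By the Perron--Frobenius theorem
\cite[Ch.~XIII]{Gant}, applied to the irreducible diagonal blocks of $M^\circ$,
every eigenvalue of modulus $\rho$ is $\rho$ times a root of unity. Hence for
some $q\ge1$ the operator matrix $K=\rho^{-q}M^q$ has the following property:
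$1$ is an eigenvalue of $K^\circ$, and all other eigenvalues have modulus less
than $1$. The Jordan form of $K^\circ$ gives
\begin{equation}\label{eq:Jordan}
(K^\circ)^n=H(n)+O(\theta^n),\qquad 0<\theta<1,
\end{equation}
where $H$ is a nonzero matrix polynomial, of degree $d\ge0$, say.
Fix $r$ with $0\le r<q$. The number $\rho^{-qn}\,\#S(qn+r)$ is a fixed linear
combination of the entries of $(K^\circ)^n$, so the limit
\begin{equation*}
\kappa_r=\lim_{n\to\infty}\frac{\#S(qn+r)}{n^d\rho^{qn}}
\end{equation*}
exists. To see that $\kappa_r>0$, take an entry $H_{vu}$ of degree $d$ (its
leading coefficient is necessarily positive) and a path from $v_0$ to $u$, of
length $\ell$. If $\GG$ has $D$ edges, then $\#S(m+1)\le D\,\#S(m)$ for all $m$.
Therefore
\begin{equation*}
D^{q+\ell}\,\#S(qn+r)\ge\#S\bigl(q(n+1)+\ell\bigr)
\ge\bigl((M^\circ)^{q(n+1)}\bigr)_{vu},
\end{equation*}
and the right-hand side has order $n^d\rho^{qn}$.

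3. \emph{Normalization.} For $x\in X$ put
\begin{equation*}
b_n=\sum_{v\in V}(K^nM^rf)(v,x),\qquad \Sigma_n=b_1+\dots+b_n.
\end{equation*}
By \eqref{eq:Jordan}, Theorem~\ref{Thm:Oper} applies to the matrix $K$ and the
function $M^rf$. Thus for almost every $x$ the ratio $\Sigma_n/n^{d+1}$ has a
finite limit $L$. Summation by parts gives
\begin{equation*}
\frac1N\sum_{n=1}^N\frac{b_n}{n^d}=\frac{\Sigma_N}{N^{d+1}}+
\frac1N\sum_{n=1}^{N-1}\Sigma_n\Bigl(\frac1{n^d}-\frac1{(n+1)^d}\Bigr)
\longrightarrow L+dL,
\end{equation*}
because the terms of the last sum tend to $dL$. By \eqref{eq:sphere} and step~2,
\begin{equation*}
b_n/n^d=(\kappa_r+o(1))\,s_{qn+r}(\varphi)(x).
\end{equation*}
Since $\kappa_r>0$ and $\abs{s_m(\varphi)}\le\norm{\varphi}_\infty$, the
sequence $\{s_{qn+r}(\varphi)(x)\}_n$ has a Ces\`aro limit. This holds for each
$r=0,\dots,q-1$, so $c_N(\varphi)(x)$ tends to the mean of these $q$ limits.
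\end{proof}

\section{The Main Lemma}

Theorem~\ref{Thm:Oper} is proved by induction on $d$, and the step is supplied
by the following lemma.

\begin{lemma}\label{Lem:Main}
Let $P$ be a $W\times W$ operator matrix such that $P^\circ w=w$ for some vector
$w$ with positive coordinates. If $g_n\to g$ boundedly on $W\times X$, then for
every integer $d\ge0$ the sequence
\begin{equation}\label{eq:conv}
\frac1{N^{d+1}}\sum_{n=1}^N n^dP^{N-n}g_n
\end{equation}
converges almost everywhere.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Thm:Oper}]
Write $F_N=\sum_{n=0}^{N-1}M^nf$. By \eqref{eq:circ} and \eqref{eq:growth},
$\norm{F_N}_\infty=O(N^{d+1})$, so only almost everywhere convergence is in
question. If $d=-1$, the series $\sum M^nf$ converges in $L^\infty$, and we are
done.

Let $d\ge0$, and let $w$ be the coefficient of $n^d$ in $h(n)$. Then
$w=\lim n^{-d}(M^\circ)^n\ONE$, whence $w\ge0$ and $M^\circ w=w$. Split $V$ into
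\begin{equation*}
W=\{v:w_v>0\}\quad\text{and}\quad U=\{v:w_v=0\};
\end{equation*}
either set may be empty. For $u\in U$ we have $\sum_vM^\circ_{uv}w_v=0$, so
$M_{uv}=0$ for all $v\in W$. With respect to $V=W\sqcup U$, therefore,
\begin{equation*}
M=\begin{pmatrix}P&B\\0&M'\end{pmatrix},\qquad P^\circ(w|_W)=w|_W.
\end{equation*}

On $U$ the powers of $M$ act as those of $M'$, and $h|_U$ has degree at most
$d-1$. By the induction hypothesis for $M'$, the sequence $N^{-d}F_N|_U$
converges boundedly. In particular, $N^{-d-1}F_N|_U\to0$.

On $W$ the identity $F_n=MF_{n-1}+f$ reads
\begin{equation*}
F_n|_W=P(F_{n-1}|_W)+n^dg_n,\qquad\text{where}\quad
g_n=n^{-d}\bigl(B(F_{n-1}|_U)+f|_W\bigr).
\end{equation*}
By the previous paragraph, $g_n$ converges boundedly. Since $F_0=0$, the
function $N^{-d-1}F_N|_W$ is exactly \eqref{eq:conv}, and Lemma~\ref{Lem:Main}
completes the step.
\end{proof}

\section{Proof of Lemma~\ref{Lem:Main}}

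We use Hopf's ergodic theorem \cite{Hopf} (see also \cite{Krengel}) in the
following form. \emph{If a positive linear operator $P$ on $L^1$ of a
probability space fixes the constants and preserves the integral, then
$\frac1N\sum_{k=0}^{N-1}P^kg$ converges almost everywhere for every $g\in L^1$.}
Our matrix may have transient states, so a small supplement is needed.

\begin{proposition}\label{Prop:Stoch}
Let $P$ be a $W\times W$ operator matrix with $P^\circ\ONE=\ONE$. For every
$g\in L^\infty(W\times X)$, the averages $A_Ng=\frac1N\sum_{k=0}^{N-1}P^kg$
converge boundedly to a limit, denoted by $Eg$.
\end{proposition}

\begin{proof}
Let $R$ be the set of recurrent states of the finite Markov chain with
transition matrix $P^\circ$. The chain never leaves $R$, it has a stationary
distribution $\pi$ with support exactly $R$, and
$(P^\circ)^k\ONE_{W\setminus R}\to0$ as $k\to\infty$. By \eqref{eq:circ}, the
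$R\times R$ block of $P$ preserves the integral with respect to $\pi\times\nu$.
Hopf's theorem therefore shows that the bounded function
\begin{equation*}
\omega=\limsup_{N\to\infty}A_Ng-\liminf_{N\to\infty}A_Ng
\end{equation*}
vanishes almost everywhere on $R\times X$. Now $\norm{A_Ng-PA_Ng}_\infty\to0$,
and the value of $PA_Ng$ at a point is a finite convex combination of values of
$A_Ng$, with points and coefficients independent of $N$. Hence
$\omega\le P\omega$, and
\begin{equation*}
0\le\omega\le P^k\omega\le
\norm{\omega}_\infty(P^\circ)^k\ONE_{W\setminus R}\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:Main}]
Replacing $P_{vu}$ by $w_v^{-1}P_{vu}w_u$ and $g_n$ by $g_n/w$, we may assume
that $P^\circ\ONE=\ONE$. With $k=N-n$, the expression \eqref{eq:conv} becomes
\begin{equation}\label{eq:split}
\frac1N\sum_{k=0}^{N-1}\Bigl(1-\frac kN\Bigr)^dP^kg+
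\frac1N\sum_{k=0}^{N-1}\Bigl(1-\frac kN\Bigr)^dP^k(g_{N-k}-g).
\end{equation}

If a bounded numerical sequence $a_k$ has Ces\`aro limit $a$, then
\begin{equation*}
\frac1N\sum_{k=0}^{N-1}\chi(k/N)\,a_k\longrightarrow a\int_0^1\chi(t)\,dt
\end{equation*}
for every continuous $\chi$ on $[0,1]$: this is clear for indicators of
intervals $[0,t)$, and follows in general by uniform approximation with step
functions. So, by Proposition~\ref{Prop:Stoch}, the first term of
\eqref{eq:split} tends to $Eg/(d+1)$ almost everywhere.

For the second term, put $\delta_m=\sup_{n\ge m}\abs{g_n-g}$, so that
$\delta_m\to0$ boundedly. At most $m$ of the summands have $N-k<m$. Hence the
modulus of the second term is at most
\begin{equation*}
\frac mN\norm{\delta_1}_\infty+A_N\delta_m,
\end{equation*}
and its upper limit $\Delta$ satisfies $0\le\Delta\le E\delta_m$ for every $m$.
Since $P^\circ$ is stochastic, the last identity in \eqref{eq:circ} gives, for
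each $v\in W$,
\begin{equation*}
\int_X\Delta(v,\cdot)\,d\nu\le
\lim_{N\to\infty}\int_X(A_N\delta_m)(v,\cdot)\,d\nu\le
\max_{u\in W}\int_X\delta_m(u,\cdot)\,d\nu.
\end{equation*}
The right-hand side tends to zero as $m\to\infty$. Thus $\Delta=0$ almost
everywhere, which proves the lemma, and with it Theorems~\ref{Thm:Oper}
and~\ref{Thm:Main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Breiman} L.~Breiman, The individual ergodic theorem of information
theory, \emph{Ann. Math. Statist.} \textbf{28} (1957), 809--811.

\bibitem{Buf01} A.~I.~Bufetov, Markov averaging and ergodic theorems for several
operators, in: \emph{Topology, Ergodic Theory, Real Algebraic Geometry},
Amer. Math. Soc. Transl. Ser.~2, \textbf{202} (2001), 39--50.

\bibitem{BKK} A.~I.~Bufetov, M.~Khristoforov, A.~Klimenko, Ces\`aro convergence
of spherical averages for measure-preserving actions of Markov semigroups and
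groups, \emph{Int. Math. Res. Not.} (2012), no.~21, 4797--4829;
arXiv:1101.5459.

\bibitem{BufKl} A.~I.~Bufetov, A.~V.~Klimenko, Maximal inequality and ergodic
theorems for Markov groups, \emph{Proc. Steklov Inst. Math.} \textbf{277}
(2012), 27--42.

\bibitem{CalFu} D.~Calegari, K.~Fujiwara, Combable functions, quasimorphisms,
and the central limit theorem, \emph{Ergodic Theory Dynam. Systems} \textbf{30}
(2010), 1343--1369.

\bibitem{Coor} M.~Coornaert, Mesures de Patterson--Sullivan sur le bord d'un
espace hyperbolique au sens de Gromov, \emph{Pacific J. Math.} \textbf{159}
(1993), 241--270.

\bibitem{FuNe} K.~Fujiwara, A.~Nevo, Maximal and pointwise ergodic theorems for
word-hyperbolic groups, \emph{Ergodic Theory Dynam. Systems} \textbf{18} (1998),
843--858.

\bibitem{Gant} F.~R.~Gantmacher, \emph{The Theory of Matrices}, vol.~2, Chelsea,
New York, 1959.

\bibitem{GhysDelaharpe} \'E.~Ghys, P.~de~la~Harpe (eds.), \emph{Sur les groupes
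hyperboliques d'apr\`es Mikhael Gromov}, Progr. Math. \textbf{83}, Birkh\"auser,
Boston, 1990.

\bibitem{Grig} R.~I.~Grigorchuk, Ergodic theorems for the actions of a free
group and a free semigroup, \emph{Math. Notes} \textbf{65} (1999), 654--657.

\bibitem{Gromov} M.~Gromov, Hyperbolic groups, in: \emph{Essays in Group
Theory}, MSRI Publ. \textbf{8}, Springer, New York, 1987, 75--263.

\bibitem{Hopf} E.~Hopf, The general temporally discrete Markoff process,
\emph{J. Rational Mech. Anal.} \textbf{3} (1954), 13--45.

\bibitem{KlSu} E.~M.~Klimko, L.~Sucheston, An operator ergodic theorem for
sequences of functions, \emph{Proc. Amer. Math. Soc.} \textbf{20} (1969),
272--276.

\bibitem{Krengel} U.~Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{Maker} P.~T.~Maker, The ergodic theorem for a sequence of functions,
\emph{Duke Math. J.} \textbf{6} (1940), 27--30.

\bibitem{PS} M.~Pollicott, R.~Sharp, Ergodic theorems for actions of hyperbolic
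groups, \emph{Proc. Amer. Math. Soc.} \textbf{141} (2013), 1749--1757.

\bibitem{Roth} U.~G.~Rothblum, Algebraic eigenspaces of nonnegative matrices,
\emph{Linear Algebra Appl.} \textbf{12} (1975), 281--292.

\end{thebibliography}

\end{document}
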